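\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Plane Linear Systems and the Heat Equation]{Speciality of Plane Linear Systems\\ and the Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the class of plane curves of degree $d$ with multiplicities $m_1,\dots,m_r$ at very general points, and suppose that $w=3d-m_1-\dots-m_9$ is positive. We prove that $h^0(L)$ exceeds its expected value by at most $w^2/4+1$, however many points there are and however large the multiplicities. There is no excess if $|\chi(L)|\ge w(w-1)$, or if $w\le2$ and $L$ is not a double $(-1)$-curve. For ten points we also determine $h^0(L)$ for infinitely many families of classes at every value of $w$. These are new cases of the SHGH conjecture, and they give the first terms of the Euler-Chow series of the blown-up plane. The main tool is the heat equation for theta functions.
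\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $X_r$ be the blow-up of $\PP^2$ at $r\ge9$ very general points $p_1,\dots,p_r$, with line class $H$ and exceptional curves $E_i$. The interpolation problem, attributed to Zariski in \cite{CEY}, asks for $h^0(L)$ for every class
\[
L=dH-m_1E_1-\dots-m_rE_r .
\]
Equivalently, it asks for the Euler-Chow series $E^1(X_r)=\sum h^0(L)t^L$. Chen, Elizondo and Yang showed that this series is transcendental \cite{CEY}. Its coefficients are predicted by the conjecture of Segre, Harbourne, Gimigliano and Hirschowitz.

\begin{conj}[SHGH]\label{SHGH}
If $d\ge0$ and $L\cdot I\ge-1$ for every $(-1)$-curve $I$ on $X_r$, then $h^0(L)=\max(0,\chi(L))$.
\end{conj}

This is known for nine points \cite{Ha}, for multiplicities at most $11$ \cite{DJ}, and for equal multiplicities when these are at most $42$ \cite{Du} or $r$ is a square \cite{CM1,Ev}. It also holds when $d$ is large in terms of the multiplicities \cite{AH}. For ten points, even individual systems with $\chi=0$ have required substantial work \cite{CM2,Pe}. Nagata's conjecture, a consequence of Conjecture \ref{SHGH}, was recently proved by OpenAI \cite{OAI,Te}.

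We organize the problem by a different invariant. Put
\[
F=3H-E_1-\dots-E_9 ,
\]
and call $w=L\cdot F=3d-m_1-\dots-m_9$ the {\em level} of $L$. Fixing the level bounds neither the degree, nor the multiplicities, nor the number of points. Our main theorem says that it does bound the failure of the dimension count.

\begin{thm}\label{MAIN}
Let $r\ge9$, and let $L$ be a class on $X_r$ of level $w\ge1$ with $m_i\ge0$ for $i\ge10$.
\begin{enumerate}
\item We have $0\le h^0(L)-\max(0,\chi(L))\le w^2/4+1$.
\item If $|\chi(L)|\ge w(w-1)$, then $h^0(L)=\max(0,\chi(L))$.
\item If $w\le2$, then $h^0(L)=\max(0,\chi(L))$, unless $L$ is twice the pull-back of a $(-1)$-curve on $X_9$.
\end{enumerate}
\end{thm}

Thus Conjecture \ref{SHGH} holds in levels one and two, and in any other level it can fail only for a bounded range of values of $\chi$. For instance, for $a\ge1$ and arbitrary $m_{10},\dots,m_r\ge0$, the forms of degree $3a$ with multiplicities $(a^8,a-1,m_{10},\dots,m_r)$ make up a vector space of dimension
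\[
\max\Big(0,\ a+1-\sum_{i\ge10}\binom{m_i+1}2\Big).
\]
In other words, general fat points impose conditions of maximal rank on the Du Val systems of \cite{ABFS}.

For ten points, a different argument gives exact answers in every level.

\begin{thm}\label{TEN}
Let $L$ be a class on $X_{10}$ of level $w\ge1$ with $m_{10}\ge0$. Write $m_{10}=(2n-1)w+e$ with integers $n\ge1$ and $-w\le e<w$. Then
\[
h^0(L)\le\max\Big(0,\ \chi(L)+\frac{e(e+1)}2\Big).
\]
In particular, $h^0(L)=\max(0,\chi(L))$ whenever $m_{10}$ or $m_{10}+1$ is an odd multiple of $w$.
\end{thm}

Theorem \ref{MAIN} has the following consequences for the objects studied in \cite{CEY}.

\begin{cor}\label{COR}
Let $r\ge10$.
\begin{enumerate}
\item Put $q=t^F$ and $t_i=t^{E_i}$. The part of $E^1(X_r)$ of level one is
\[
\frac{1}{(1-q)^2}\Big(\sum_I t^I\Big)\prod_{i=10}^r\Big(\frac{t_i}{1-t_i}+\sum_{m\ge0}q^{m(m+1)/2}\,t_i^{-m}\Big),
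\]
where $I$ runs over the $(-1)$-curves of $X_9$.
\item The degrees of a set of homogeneous generators of $\Cox(X_r)$ never lie in finitely many orbits of the Weyl group.
\item An integral curve $C\subset X_r$ other than $E_{10},\dots,E_r$ satisfies $C^2\ge-2(C\cdot F)^2$.
\end{enumerate}
\end{cor}

We do not prove Conjecture \ref{SHGH} in full. Our results are strongest when the level is small compared with the multiplicities, and they say little about equal multiplicities.

The proof of Theorem \ref{MAIN} begins by degenerating to the normal bundle of a cubic and writing sections as theta functions, as in \cite{OAI,Te}. There the cubic is then made nodal. We keep it smooth and let its normal bundle tend to the trivial bundle. The interpolation matrix becomes the Wronskian of a space of vector-valued functions, and this space extends to a space of solutions of the heat equation. Differentiating in the modulus of the cubic then forces the osculating spaces of the Wronskian to decrease strictly. The idea of extracting a second condition from the variation of a curve goes back to Arbarello and Cornalba \cite{AC}. The resulting bound resembles Dyson's lemma \cite{EV}, but its error term does not grow with the number of points.

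Theorem \ref{TEN} applies Petrakiev's method of semistable normal bundles \cite{Pe} (see also \cite{DR}) to a fibre of a Halphen pencil. It ends with the nefness of the positive cone of $K^\perp$ for ten points, a phenomenon found by de Fernex \cite{dF}.

\subsection{Outline of the paper}

In \S\ref{PREL} we describe how linear systems on $X_9$ restrict to the cubic. In \S\ref{WRON} we prove the theorem on Wronskians. Theorem \ref{MAIN} and Corollary \ref{COR} are deduced in \S\ref{PROOF}, and Theorem \ref{TEN} is proved in \S\ref{HALPHEN}.

\subsection*{Conventions}

The ground field is $\BC$. We write $x_+=\max(x,0)$ and $\be(x)=\exp(2\pi\sqrt{-1}\,x)$, and $\BH$ is the upper half plane. Since $F$ is nef and $K\cdot F=0$, a class of positive level has $h^2=0$, and hence $h^0\ge\chi_+$.

\section{Preliminaries}\label{PREL}

\subsection{Nine points}

Let $D\in|F|$ be the smooth anticanonical curve of $X_9$. Its normal bundle $N$ has degree $0$ and infinite order. We use the following facts from \cite[\S5.1]{CEY}; see also \cite{Ha}.

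\begin{fact}\label{NINE}
The only integral curve of level zero on $X_9$ is $D$. An effective class $M$ on $X_9$ can be written as
\[
M=P+\sum_I x_II,\qquad x_I=(-M\cdot I)_+ ,
\]
where $I$ runs over the $(-1)$-curves and $P$ is nef and effective. The curves with $x_I>0$ are disjoint and orthogonal to $P$, and $h^0(M)=h^0(P)=\chi(P)$.
\end{fact}

By Riemann-Roch, it follows that
\begin{equation}\label{H0}
h^0(M)=\chi(M)+\sum_I\binom{x_I}2 .
\end{equation}
If $P\cdot F=0$, then $P$ is a multiple of $F$ by the Hodge index theorem. If in addition some $x_I$ is positive, then $P\cdot I=0$ gives $P=0$.

\subsection{Restriction to the cubic}

Fix a class $M$ on $X_9$ of level $w\ge1$. For $j\in\BZ$ put $M_j=M-jF$, and let $U_j$ be the image of $H^0(X_9,M_j)$ in the $w$-dimensional space $H^0(D,M|_D\otimes N^{-j})$. Its dimension is
\[
u_j=h^0(M_j)-h^0(M_{j+1}).
\]
Since $\chi(M_j)=\chi(M)-jw$, the class $M_j$ is effective for $j\ll0$. Let $J$ be the largest integer such that $M_J$ is effective.

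\begin{lem}\label{CAP}
The sequence $(u_j)$ is non-increasing. It equals $w$ for $j\ll0$ and $0$ for $j>J$. It takes each value $v$ with $1<v<w$ at most once. If $w\ge2$, it takes the value $1$ at most twice, and twice only if $M_J=wI$ for a $(-1)$-curve $I$.
\end{lem}

\begin{proof}
For $j\le J$, let $P_j$ be the nef part of $M_j$ and put
\[
q_j=P_j\cdot F=w-\sum_I(j-M\cdot I)_+\ge0 .
\]
Then $q_j=w$ for $j\ll0$, and $(q_j)$ is strictly decreasing once it is less than $w$. By \eqref{H0}, we have $u_j=q_j$ for $j<J$. Since $P_J-F$ is not effective, $H^0(P_J)$ injects into $H^0(D,P_J|_D)$. Hence $1\le u_J\le\max(q_J,1)$.

This proves monotonicity. It also shows that a value between $1$ and $w-1$ can be repeated only if $q_{J-1}=u_J=1$ and $q_J=0$. The difference $q_{J-1}-q_J$ is the number of curves in the negative part of $M_J$. So in this case there is one such curve $I$, we have $P_J=0$, and $M_J=wI$.
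\end{proof}

\section{Wronskians of Theta Functions}\label{WRON}

\subsection{A space of vector-valued functions}

Fix $w\ge1$. For $\tau\in\BH$ and $a\in\BZ/w$, let
\[
\theta_a(z,\tau)=\sum_{n\equiv a\ (w)}\be\Big(\frac{n^2\tau}{2w}+nz\Big),
\qquad \Theta=(\theta_a)_{a\in\BZ/w}.
\]
The $\BC^w$-valued function $\Theta$ satisfies the heat equation
\begin{equation}\label{HEAT}
\partial_\tau\Theta=\kappa\,\partial_z^2\Theta,\qquad \kappa=(4\pi\sqrt{-1}\,w)^{-1}.
\end{equation}
It also satisfies
\begin{equation}\label{HEIS}
\Theta\Big(z+\frac1w\Big)=\alpha\,\Theta(z),\qquad
\Theta\Big(z+\frac\tau w\Big)=\be\Big(-\frac\tau{2w}-z\Big)\,\beta\,\Theta(z),
\end{equation}
where $\alpha$ is diagonal with entries $\be(a/w)$ and $\beta$ permutes the coordinates cyclically. The only subspaces of $\BC^w$ stable under both $\alpha$ and $\beta$ are $0$ and $\BC^w$.

Let $m_i\ge0$ be finitely many integers and put $\ell=\sum\binom{m_i+1}2$. Fix distinct real numbers $z_i\in[0,1)$. Let $W_\tau$ be the span of the following $\ell$ functions of $s\in\BC$:
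\begin{equation}\label{BASIS}
s^b\,\partial_s^a\Theta(s+z_i,\tau),\qquad a,b\ge0,\quad a+b<m_i .
\end{equation}

\begin{lem}\label{SPACE}
The functions \eqref{BASIS} are linearly independent. The operators
\[
f(s)\mapsto\alpha^{-1}f(s+1/w),\qquad f(s)\mapsto\be(s)\,\beta^{-1}f(s+\tau/w)
\]
are automorphisms of $W_\tau$.
\end{lem}

\begin{proof}
Suppose that $\sum_{i,a}R_{i,a}(s)\,\partial_s^a\Theta(s+z_i)=0$ for some polynomials $R_{i,a}$. Since $\Theta$ has period $1$, the expression $\sum R_{i,a}(x)\,\partial_s^a\Theta(s+z_i)$ vanishes for all $x\in s+\BZ$, and so for all $x$ and $s$. Taking Fourier coefficients in $s$ gives
\[
\sum_{i,a}R_{i,a}(x)\,(2\pi\sqrt{-1}\,n)^a\,\be(z_i)^n=0\qquad\text{for all }n\in\BZ .
\]
The numbers $\be(z_i)$ are distinct, so every $R_{i,a}$ is zero.

By \eqref{HEIS}, the two operators send the function \eqref{BASIS} to constant multiples of
\[
(s+1/w)^b\,\partial_s^a\Theta(s+z_i)\quad\text{and}\quad
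(s+\tau/w)^b(\partial_s-2\pi\sqrt{-1})^a\Theta(s+z_i).
\]
Both lie in $W_\tau$, and both operators are injective.
\end{proof}

\subsection{The heat equation}

The next result is the key to the paper. Its point is the strict inequality, which involves neither the $m_i$ nor their number.

\begin{thm}\label{KEY}
There are integers $w\ge\rho_0\ge\rho_1\ge\dots\ge0$ with sum $\ell$ such that:
\begin{enumerate}
\item $\rho_{k+1}<\rho_k$ whenever $0<\rho_k<w$;
\item for $(\tau,s,\eta)$ outside a countable union of proper analytic subsets of $\BH\times\BC^2$, and for any distinct integers $j_1,\dots,j_k$, the map
\[
W_\tau\to(\BC^w)^k,\qquad f\mapsto\big(f(s+j_1\eta),\dots,f(s+j_k\eta)\big)
\]
has rank at least $\rho_0+\dots+\rho_{k-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
The operators $\partial_s$ and $\Gamma=s+2\kappa\tau\partial_s$ commute with $\partial_\tau-\kappa\partial_s^2$. So, by \eqref{HEAT}, the functions
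\[
\Gamma^b\,\partial_s^a\Theta(s+z_i,\tau),\qquad a+b<m_i,
\]
solve the heat equation on $\BC\times\BH$. Call them $f_1,\dots,f_\ell$. The operator $\Gamma^b\partial_s^a$ differs from $s^b\partial_s^a$ by a combination of terms $s^{b'}\partial_s^{a'}$ with $b'<b$ and $a'+b'\le a+b$. Hence $f_1,\dots,f_\ell$ is a basis of $W_\tau$ for every $\tau$.

For $\lambda\in\BC^\ell$, put $V_j(\lambda)=\sum_\nu\lambda_\nu\,\partial_s^jf_\nu$. At a point $(s,\tau)$, define
\[
B_k=\{\lambda: V_j(\lambda)=0\text{ for }j<k\}\subset\BC^\ell,\qquad T_k=V_k(B_k)\subset\BC^w .
\]
Thus $T_k$ consists of the $k$-th derivatives at $s$ of those elements of $W_\tau$ that vanish to order at least $k$ at $s$. At any given point, $B_k=0$ for large $k$. So there is a proper analytic subset of $\BC\times\BH$ on whose complement $\Omega$ all the $B_k$ and $T_k$ are holomorphic vector bundles. Let $\rho_k$ be the rank of $T_k$. On $\Omega$, the map $(V_0,\dots,V_{k-1})$ has rank $\rho_0+\dots+\rho_{k-1}$. In particular $\sum\rho_k=\ell$.

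We claim that
\begin{equation}\label{TRANS}
T_{k+1}\subset T_k\qquad\text{and}\qquad\partial_sT_{k+1}\subset T_k .
\end{equation}
Let $\lambda$ depend holomorphically on $(s,\tau)$, and denote its partial derivatives by subscripts. Then
\[
\partial_sV_j(\lambda)=V_j(\lambda_s)+V_{j+1}(\lambda),\qquad
\partial_\tau V_j(\lambda)=V_j(\lambda_\tau)+\kappa V_{j+2}(\lambda),
\]
where the second identity is the heat equation. Together they give
\begin{equation}\label{IDENT}
V_j(\lambda_\tau+\kappa\lambda_{ss})=(\partial_\tau-\kappa\partial_s^2)V_j(\lambda)+2\kappa\,\partial_sV_j(\lambda_s).
\end{equation}
A local section $v$ of $T_{k+1}$ has the form $V_{k+1}(\lambda)$ for a local section $\lambda$ of $B_{k+1}$. Since $V_j(\lambda)$ vanishes identically for $j\le k$, the first identity gives
\[
V_j(\lambda_s)=0\quad(j<k),\qquad V_k(\lambda_s)=-v .
\]
Hence $v$ is a section of $T_k$. Now put $\mu=\lambda_\tau+\kappa\lambda_{ss}$. By \eqref{IDENT},
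\[
V_j(\mu)=0\quad(j<k),\qquad V_k(\mu)=-2\kappa\,\partial_sv .
\]
Hence $\partial_sv$ is a section of $T_k$. This proves \eqref{TRANS}.

It follows that $\rho_{k+1}\le\rho_k$. If equality holds, then $\partial_sT_k\subset T_k$. Fix $\tau$ such that $\Omega$ meets $\BC\times\{\tau\}$. The intersection is the complement of a discrete set, so it is connected, and $T_k$ is constant on it. By Lemma \ref{SPACE}, we have $T_k(s+1/w)=\alpha T_k(s)$ and $T_k(s+\tau/w)=\beta T_k(s)$. So this constant subspace is stable under $\alpha$ and $\beta$, and $\rho_k$ is $0$ or $w$. This proves (1).

For (2), let $(s,\tau)\in\Omega$ and $\eta\ne0$. The rank in question is unchanged if the values of $f$ are replaced by the successive divided differences at $s+j_1\eta,\dots,s+j_k\eta$. As $\eta\to0$, these tend to $f^{(j)}(s)/j!$ for $j=0,\dots,k-1$. So the bound holds for small $\eta\ne0$. The locus where it fails is cut out by minors, and is therefore a proper analytic subset. There are only countably many choices of $j_1,\dots,j_k$.
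\end{proof}

\section{Linear Systems of Given Level}\label{PROOF}

\subsection{Degeneration to the normal bundle}

Write $L=M-\sum_{i\ge10}m_iE_i$, where $M$ is a class on $X_9$ of level $w$. We apply \S\ref{WRON} to $m_{10},\dots,m_r$, so that $\chi(L)=\chi(M)-\ell$.

Write $D=\BC/(\BZ+\tau\BZ)$, embedded in the plane with a flex at $0$, and let $x_1,\dots,x_9\in\BC$ represent $p_1,\dots,p_9$. Put $\eta=-(x_1+\dots+x_9)/w$. With respect to the periods $1$ and $\tau$, the bundles $N^{-1}$ and $M|_D$ have factors of automorphy
\[
\big(1,\ \be(-w\eta)\big)\qquad\text{and}\qquad\big(1,\ \be(-w\tau/2-w(z+s_0))\big)
\]
for some $s_0\in\BC$. Let $\T$ be the span of the $\theta_a$. The sections of $M|_D\otimes N^{-j}$ are the functions $\theta(z+s_0+j\eta)$ with $\theta\in\T$. In this way we regard every $U_j$ as a subspace of $\T$.

The basis $(\theta_a)$ identifies $\T$ with the dual of $\BC^w$, so that $\theta=\langle\theta,\Theta\rangle$. Let $G\subset\mathrm{GL}(\T)$ be the group generated by the transposes of $\alpha$ and $\beta$. It acts irreducibly. By \eqref{HEIS}, it translates the divisors of theta functions by the $w$-torsion points of $D$. For $s\in\BC$, define
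\[
\ev_j:\T\to W_\tau^*,\qquad \ev_j(\theta)(f)=\langle\theta,f(s+j\eta)\rangle .
\]

\begin{prop}\label{DEGEN}
For every $s\in\BC$ and $g\in G$,
\[
h^0(X_r,L)\le\dim\ker\Big(\sum_j\ev_j:\ \bigoplus_{j\ge0}gU_j\to W_\tau^*\Big).
\]
\end{prop}

\begin{proof}
First let $g=1$. Choose a basis of $H^0(X_9,M)$ adapted to the filtration by order of vanishing along $D$. The leading terms of the basis elements of order $j$ form a basis of $U_j$.

The numbers $z_i'=z_i+s-s_0$ represent distinct points of $D$. Near each of them, take analytic coordinates $(z,x)$ on $X_9$ such that $D=\{x=0\}$ and $z$ extends the coordinate on $D$. Choose $x$ and a local frame of $M$ compatibly with the above factors of automorphy. A basis element of order $j$ then has the form
\[
\sigma=x^j\,\theta(z+s_0+j\eta)+O(x^{j+1}),\qquad\theta\in U_j .
\]
Place $p_i$ at $(z_i',\varepsilon)$ for $i\ge10$. As $\varepsilon\to0$, the function $\varepsilon^{-j}\sigma(z,\varepsilon y)$ tends to $y^j\theta(z+s_0+j\eta)$. Vanishing to order $m_i$ at $p_i$ is tested by the operators $(y\partial_y)^b\partial_z^a$ with $a+b<m_i$, evaluated at $(z,y)=(z_i',1)$. So, by semicontinuity, $h^0(X_r,L)$ is at most the dimension of the space of $(\vartheta_j)\in\bigoplus_{j\ge0}U_j$ such that
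\[
\sum_j j^b\,\vartheta_j^{(a)}(z_i+s+j\eta)=0\qquad\text{for all }i\text{ and }a+b<m_i .
\]
Since $\eta\ne0$, we may replace $j^b$ by $(s+j\eta)^b$ without changing the solutions. The equations then say that $\sum\ev_j(\vartheta_j)=0$.

By Lemma \ref{SPACE}, replacing $s$ by $s+1/w$ or $s+\tau/w$ has the same effect on the dimension of the kernel as applying the transpose of $\alpha$ or $\beta$ to all the $U_j$. This gives the statement for every $g$.
\end{proof}

The nine points are very general, and so is the pair $(\tau,\eta)$. We can therefore fix $s$ such that $(\tau,s,\eta)$ satisfies Theorem \ref{KEY}(2). By duality, for distinct $j_1,\dots,j_k$ we have
\begin{equation}\label{RANK}
\dim\big(\ev_{j_1}(\T)+\dots+\ev_{j_k}(\T)\big)\ge\rho_0+\dots+\rho_{k-1}.
\end{equation}

\subsection{Proof of Theorem \ref{MAIN}, parts (1) and (2)}

By Proposition \ref{DEGEN} and \eqref{RANK}, for every $k\ge0$,
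\[
h^0(L)\le\sum_{0\le j<k}(w-\rho_j)+\sum_{j\ge k}u_j .
\]
The sequence $w-\rho_j$ is non-decreasing and $u_j$ is non-increasing. So the best choice of $k$ gives
\begin{equation}\label{MIN}
h^0(L)\le\sum_{j\ge0}\min(u_j,\,w-\rho_j).
\end{equation}
For $1\le v\le w$, put
\[
a_v=1+\max\{j\in\BZ:u_j\ge v\},\qquad b_v=\#\{j\ge0:\rho_j\ge v\},
\]
and let $c_v=a_v-b_{w+1-v}$. The $j$-th term of \eqref{MIN} is at least $v$ exactly when $b_{w+1-v}\le j<a_v$. Hence the right side of \eqref{MIN} equals $\sum(c_v)_+$.

For $j\ll0$ we have $\chi(M)-jw=h^0(M_j)=\sum_v(a_v-j)$. Thus $\sum a_v=\chi(M)$. Since $\sum b_v=\ell$, we get $\sum c_v=\chi(L)$. Therefore
\begin{equation}\label{SPM}
h^0(L)\le S_+:=\sum_v(c_v)_+,\qquad h^1(L)\le S_-:=\sum_v(-c_v)_+ .
\end{equation}
Note that $h^0(L)-\chi(L)_+=\min(h^0(L),h^1(L))$. Lemma \ref{CAP} and Theorem \ref{KEY}(1) give
\begin{equation}\label{STEPS}
0\le c_1-c_2\le3,\qquad 0\le c_v-c_{v+1}\le2\quad(2\le v<w).
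\end{equation}

Suppose that $h^0(L)$ and $h^1(L)$ are both nonzero. Then $c_1\ge1$ and $c_w\le-1$, so $w\ge2$. Summing the bounds on the $c_v$ that follow from \eqref{STEPS}, we obtain
\[
1-w(w-1)\le\chi(L)\le(w-1)^2 .
\]
This proves (2).

For (1), lower $c_1$ by one if $c_1-c_2=3$. This lowers $\min(S_+,S_-)$ by at most one, and now all steps are at most $2$. Let $p$ and $p'$ be the numbers of positive and negative terms; we may assume that both are nonzero. If $p+p'=w$, then the sequence passes directly from $1$ to $-1$, so $S_+\le p^2$ and $S_-\le p'^2$. If $p+p'\le w-1$, then $S_+\le p(p+1)$ and $S_-\le p'(p'+1)$. In both cases $\min(S_+,S_-)\le w^2/4$. This proves (1).

\subsection{Proof of Theorem \ref{MAIN}, part (3)}

The case $w=1$ is contained in (2), so let $w=2$. If $M$ is not effective, then $h^0(L)=0$. If $M=2I$ for a $(-1)$-curve $I$, then $h^0(L)=0$ unless $\ell=0$, which is the stated exception. In all other cases $h^0(M)=\chi(M)$, by \eqref{H0} and the remark following it. It is then enough to find $g\in G$ for which the map in Proposition \ref{DEGEN} has maximal rank.

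By Theorem \ref{KEY}, the nonzero $\rho_k$ are $(2,\dots,2)$ or $(2,\dots,2,1)$. So \eqref{RANK} says that any $k$ of the spaces $\ev_j(\T)$ span a space of dimension $\min(2k,\ell)$. Let $n$ be the number of $j\ge0$ with $u_j=2$, and put
\[
Q=W_\tau^*\Big/\sum_{0\le j<n}\ev_j(\T).
\]
If $Q=0$, the map is surjective. Otherwise the first $n$ summands inject. By Lemma \ref{CAP}, at most two nonzero summands remain, namely the lines $gU_n$ and $gU_{n+1}$. We must show that they map to $Q$ with maximal rank for some $g$. If $U_n=0$ there is nothing to prove.

The map $\ev_n:\T\to Q$ is nonzero. Since $G$ is irreducible, some $gU_n$ is not in its kernel. This settles the cases $U_{n+1}=0$ and $\dim Q=1$. So assume that $U_{n+1}\ne0$ and $\dim Q\ge2$. Then $\ev_n:\T\to Q$ is injective. If $\dim Q\ge3$, then $\ev_{n+1}:\T\to Q/\ev_n(\T)$ is nonzero, and we choose $g$ so that $gU_{n+1}$ is not in its kernel.

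There remains the case $\dim Q=2$. Both $\ev_n$ and $\ev_{n+1}$ are now isomorphisms $\T\to Q$. Let $\Lambda\in\mathrm{PGL}(\T)$ be the class of $\ev_n^{-1}\circ\ev_{n+1}$. If no $g$ works, then
\begin{equation}\label{FAIL}
\Lambda(gU_{n+1})=gU_n\qquad\text{for all }g\in G .
\end{equation}
By Lemma \ref{CAP}, we have $M_{n+1}=2I$ and $M_n=2I+F$. Let $o=I\cap D$. A generator of $U_{n+1}$ has divisor $2o$. Since $M_n\cdot I<0$, a generator of $U_n$ has divisor $o+o'$, and $o'\ne o$ because $N$ is nontrivial.

The image of $G$ in $\mathrm{PGL}(\T)$ is a Klein four-group. The four lines $gU_{n+1}$ are distinct, since their double zeros are. So \eqref{FAIL} implies that $\Lambda$ commutes with this group. A Klein four-group is its own centralizer in $\mathrm{PGL}_2(\BC)$. Hence $U_n=gU_{n+1}$ for some $g$, and a generator of $U_n$ has a double zero. This contradiction finishes the proof of Theorem \ref{MAIN}.

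\subsection{Proof of Corollary \ref{COR}}

(1) A class of level one on $X_9$ has odd square, so it is uniquely of the form $I+aF$ with $I^2=-1$. Here $\chi(I)=1$, and $I$ is a $(-1)$-curve by Fact \ref{NINE}. For $m_i\ge0$, Theorem \ref{MAIN} gives
\[
h^0\Big(I+aF-\sum_{i\ge10}m_iE_i\Big)=(a+1-\ell)_+ ,
\]
and $\sum_a(a+1-\ell)_+\,q^a=q^\ell/(1-q)^2$. Replacing a negative $m_i$ by $0$ does not change $h^0$. The formula follows.

(2) For $m\ge1$, let $L=E_9+\binom{m+1}2F-mE_{10}$. By Theorem \ref{MAIN}, we have $h^0(L)=1$, while $L-F$ and the classes $L-E_i$ with $i\ge10$ are not effective. So the unique member of $|L|$ contains no curve of level zero. As it has level one, it is integral. Its equation must therefore occur, up to a scalar, in every homogeneous generating set of $\Cox(X_r)$. The number $K\cdot L=m-1$ is invariant under the Weyl group, and it is unbounded.

(3) We may assume that $C^2=-\gamma<0$. Then $b=C\cdot F\ge1$. For large $k$, let $L=kC+jF$ with $j=\lfloor(k\gamma-2)/b\rfloor$. Since $L\cdot C\le-2$, we have $h^1(C,L|_C)>0$. Since $h^2(L-C)=0$, it follows that $h^1(L)>0$. As $L$ is effective of level $kb$, Theorem \ref{MAIN}(2) gives $\chi(L)<k^2b^2$. But $\chi(L)=k^2\gamma/2+O(k)$, so $\gamma\le2b^2$.

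\subsection{Some further comments}

Theorem \ref{MAIN} makes no assumption on $(-1)$-curves. In this generality the quadratic threshold in part (2) has the right order: for $w\ge3$, the class $wE_9+(w-2)F$ has $h^1=1$ and $\chi=\binom{w-1}2$.

The degeneration stops being exact in level three. For $w=3$ and a single double point, $W_\tau$ is spanned by translates of $\Theta$, $\Theta'$ and $s\Theta$, and $(\rho_0,\rho_1)=(2,1)$ rather than $(3,0)$.

\section{Ten Points and Halphen Pencils}\label{HALPHEN}

\subsection{Ten points on a cubic}

Fix $n\ge1$ and a smooth cubic $D$. Choose $p_1,\dots,p_{10}\in D$ very general subject to the condition that $\CO_D(3H-p_1-\dots-p_9)$ has order $n$. Let $S$ be the blow-up of the first nine points and $Y_0$ the blow-up of all ten. On $Y_0$ we have $D=-K$ and $D^2=-1$. By the choice of the points, the restriction map $K^\perp\to\Pic^0(D)$ has kernel $\BZ\cdot nF$.

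\begin{lem}\label{PERP}
If $\xi\in\Pic(Y_0)$ satisfies $\xi\cdot D=0$ and $\xi\cdot F>0$, then $h^0(\xi)\le\chi(\xi)_+$.
\end{lem}

\begin{proof}
The lattice $K^\perp$ has signature $(1,9)$. Let $\mathcal C\subset K^\perp\otimes\BR$ be its closed positive cone. A $(-2)$-curve would lie in the kernel of restriction to $D$, so there are none. By adjunction, the negative curves on $Y_0$ are $D$ and the $(-1)$-curves. For a $(-1)$-curve $I$, the class $I+D$ is effective, orthogonal to $K$ and of square zero, so it lies in $\mathcal C$. Hence $\zeta\cdot I=\zeta\cdot(I+D)\ge0$ for every $\zeta\in\mathcal C$. Thus $\mathcal C$ consists of nef classes.

Since $\mathcal C$ is self-dual, $\xi$ is not effective unless $\xi\in\mathcal C$. So let $\xi\in\mathcal C$. As $\xi\cdot F>0$, no nonzero class proportional to $\xi$ is trivial on $D$.

If $\xi^2>0$, then $h^i(\xi)=h^i(K+\xi)=0$ for $i>0$ by Kawamata-Viehweg vanishing. If $\xi^2=0$, then $\chi(\xi)=1$. A nonzero moving part of $|\xi|$ would be nef and orthogonal to $\xi$, hence proportional to $\xi$. Its restriction to $D$ would be nontrivial of degree zero, so it would have $D$ as a fixed component. This is absurd, so $h^0(\xi)\le1$.
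\end{proof}

\subsection{Reflection in a fibre}

Let $L=M-mE_{10}$ have level $w\ge1$, where $M$ is a class on the first nine points.

\begin{lem}\label{REFLECT}
Suppose that $n\ge2$ and $x=m-nw\ge0$. Put
\[
L'=L-(2x+1)(nF-E_{10}).
\]
Then $\chi(L')=\chi(L)$ and $h^0(X_{10},L)\le h^0(Y_0,L')$.
\end{lem}

\begin{proof}
The surface $S$ is a Halphen surface of index $n$: the system $|nF|$ is a base point free pencil whose general member is a smooth elliptic curve \cite[\S2]{CD}. Let $p\in S$ be a very general point and $C$ the member through $p$. Let $Y$ be the blow-up of $S$ at $p$, and $Z\cong C$ the strict transform of $C$. Then $Z=nF-E_{10}$ satisfies $Z^2=-1$, $K\cdot Z=1$ and $L\cdot Z=-x$. Riemann-Roch gives $\chi(L')=\chi(L)$.

Move $p_9$ along $D$ with nonzero velocity, keeping the other points and $p$ fixed. This gives families $\mathcal S$ and $\mathcal Y$ over a disc, with central fibres $S$ and $Y$. The conormal bundle $\mathcal E$ of $Z$ in $\mathcal Y$ is an extension
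\[
0\to\CO_C\to\mathcal E\to\CO_C(p)\to0 .
\]
It does not split. Otherwise $Z$, and hence $C$, would deform to first order. Since $H^1(\CO_S)=0$, the deformation of $C$ would be cut out by a section of $\CO(nF)$. This section would trivialize $\CO(nF)|_D$ to first order, because $C$ is disjoint from $D$. But the class of this bundle moves with nonzero velocity in $\Pic^0(D)$.

So $\mathcal E$ is stable of rank $2$ and degree $1$, and $\Sym^k\mathcal E\otimes L|_Z$ is semistable of slope $k/2-x$. It has no sections if $k<2x$. By \cite{At}, $\mathcal E\otimes\mathcal E$ is the direct sum of the four bundles $\CO_C(p)\otimes A$ with $A^2\cong\CO_C$. Hence $\Sym^{2x}\mathcal E\otimes L|_Z$ is a direct summand of a sum of line bundles of the form
\[
M|_C(-nw\,p)\otimes A .
\]
These have degree zero, and they are nontrivial because $p$ is very general. So there are no sections for $k=2x$ either.

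Consequently every section of $L$ on $\mathcal Y$ vanishes to order at least $2x+1$ along $Z$. The restrictions of these sections to $Y$ span a space whose dimension is the value of $h^0(L)$ on a general fibre, which is at least $h^0(X_{10},L)$. Thus $h^0(X_{10},L)\le h^0(Y,L')$. Specializing $p$ to $p_{10}$ gives $h^0(Y,L')\le h^0(Y_0,L')$.
\end{proof}

\subsection{Proof of Theorem \ref{TEN}}

Let $m=(2n-1)w+e$ as in the theorem, and construct $Y_0$ with this $n$. If $n=1$, put $L'=L$; then $L'\cdot D=-e$ on $Y_0$. If $n\ge2$, then $m\ge nw$, and we take $L'$ from Lemma \ref{REFLECT}. Its tenth multiplicity is $w-e-1$, so $L'\cdot D=e+1$. In both cases
\[
h^0(X_{10},L)\le h^0(Y_0,L'),\qquad\chi(L')=\chi(L).
\]

Put $k=L'\cdot D$ and $\xi=L'+kD$. Then $\xi\cdot D=0$ and $\xi\cdot F=w$. We have $h^0(L')\le h^0(\xi)$ on $Y_0$. This is clear if $k\ge0$; if $k<0$, every member of $|L'|$ contains $-kD$. By Riemann-Roch,
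\[
\chi(\xi)=\chi(L')+\frac{k(k-1)}2=\chi(L)+\frac{e(e+1)}2 .
\]
The theorem now follows from Lemma \ref{PERP}.

\end{document}
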